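\documentclass{amsart}

\numberwithin{equation}{section}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cL{{\mathcal L}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Piecewise contractions with rough discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
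We consider piecewise contractions in $\bR^d$ whose branches are only
Lipschitz and need not be injective. Let $\Delta$ be the boundary of the
partition. We prove that, when the branches are translated relative to the
partition, the attractor avoids $\Delta$ and consists of finitely many periodic
orbits, except for a closed set of translations of Hausdorff dimension at most
$\dim_H\Delta$. This bound is attained for every value of $\dim_H\Delta$. If
$\dim_H\Delta<d$, such maps are open, dense and prevalent. If $\Delta$ merely has
measure zero, every small translation can be exceptional, and with no condition
on $\Delta$ density fails.
\end{abstract}
\keywords{Piecewise contractions, periodic attractors, Hausdorff dimension, prevalence.}
\maketitle

\tableofcontents

\section{Introduction}

A map that contracts distances away from its discontinuities can still have
complicated dynamics, since two orbits passing near a discontinuity may be sent
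far apart. Maps of this kind describe switched servers, dissipative outer
billiards and neural networks (see the references in \cite{GP1}). One expects
that, for a typical map, finitely many periodic orbits attract everything. Here
we determine how large the set of exceptions can be, and which hypotheses are
needed.

In \emph{one dimension} the model is the contracted rotation
$x\mapsto\lambda x+b \pmod 1$. It has a Cantor attractor when its rotation number
is irrational \cite{Bu,BC}, and M.~Laurent and A.~Nogueira \cite{LN} showed that
the corresponding set of $b$ has Hausdorff dimension zero. A.~Nogueira, B.~Pires
and R.~Rosales \cite{NPR} proved asymptotic periodicity for arbitrary Lipschitz
branches and almost every position of the finitely many discontinuities.
J.~P.~Gaiv\~ao \cite{G} translated all the discontinuities together and proved
that the exceptional translations have dimension zero, provided that the branches
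are injective or have finitely many local extrema.

In \emph{higher dimensions}, H.~Bruin and J.~Deane \cite{BD} treated conformal
affine branches in the plane, and E.~Catsigeras and R.~Budelli \cite{CB} proved a
genericity result under a separation property. By \cite{CGMU}, an attractor that
avoids the discontinuities is a finite union of periodic orbits. S.~Jain and
C.~Liverani \cite{JL} call such maps Markov. Their main theorem says that Markov
maps are $\cC^2$-dense, under the assumptions that the branches are $\cC^3$ and
injective with $\cC^1$ inverse, and that the partition is bounded by finitely
many pairwise transversal $\cC^2$ hypersurfaces.

For parametrised families, J.~P.~Gaiv\~ao and B.~Pires \cite{GP1} proved almost
sure asymptotic periodicity for bi-Lipschitz branches under two hypotheses: a
transversality condition (T), and a condition (E) of robustly subexponential
growth of the number of itineraries. They point out that (E) is much the harder
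one to check, and they verify it for injective affine branches and almost every
position of finitely many hyperplanes. In \cite{GP2} they deduce that
$x\mapsto Ax+b\pmod{\bZ^d}$ is asymptotically periodic for almost every $b$, when
$A$ is invertible and contracts the maximum norm. This addresses a problem from
\cite{BC}.

The number of itineraries can grow exponentially, even for affine branches
\cite{KR}. In \cite{G,JL,GP1} it is controlled through the geometry of the
preimages of the discontinuities, and this requires injectivity or regularity. We
show that no such control is needed, because transversality alone forces the
entropy to vanish for almost every parameter.

This removes injectivity, and all regularity of the partition except
$\dim_H\Delta<d$, from the density theorem of \cite{JL}. It strengthens density
to prevalence, with the optimal bound on the dimension of the exceptional set. It
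also removes hypothesis (E) from the theorem of \cite{GP1}, and gives the sharp
bound $d-1$ for the exceptional set of \cite{GP2}. One might then hope to assume
only that $\Delta$ has measure zero, or to assume nothing. We show that the
almost everywhere statement fails in the first case, and that density fails in
the second.

The article is organised as follows. Section~\ref{sec:results} contains the
definitions and the results. Section~\ref{sec:op} treats openness and
periodicity, Section~\ref{sec:den} the dimension bound and its consequences, and
Section~\ref{sec:sharp} the counterexamples. Two constructions needed for the
latter are in Appendix~\ref{sec:tech}, and the classical facts that we use are
listed in Appendix~\ref{sec:facts}.

\section{Settings and results}\label{sec:results}

Throughout, $\lambda\in(0,1)$, and $C$ denotes constants that may change from
line to line. The \emph{limit set} of an orbit is its set of accumulation points.
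A map is \emph{asymptotically periodic} if there are finitely many periodic
orbits such that every limit set is one of them.

\begin{defin}[Piecewise contraction]\label{def:pc}
Let $P_1,\dots,P_m\subset\bR^d$ be disjoint bounded open sets and let
$X=\bigcup_i\overline{P_i}$. Let $\phi_i:\bR^d\to\bR^d$ be $\lambda$-Lipschitz
maps with $\phi_i(\overline{P_i})\subset\mathring X$. A map $f:X\to X$ is a
\emph{piecewise contraction} with \emph{branches} $\phi_i$ if for each $x\in X$
there is $i$ such that $x\in\overline{P_i}$ and $f(x)=\phi_i(x)$. We put
\[
\Delta=\bigcup_i\partial P_i,\qquad \Lambda(f)=\bigcap_n\overline{f^n(X)},
\]
and call $f$ \emph{Markov} if $\Lambda(f)\cap\Delta=\emptyset$.
\end{defin}

By Kirszbraun's extension theorem, this covers every piecewise contraction in the
sense of \cite{JL}. We regard the partition as part of the data. The set $\Delta$
contains $\partial X$ and all the discontinuities of $f$.

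To obtain results that do not depend on the values of $f$ on $\Delta$, we allow
every available branch at such points.

\begin{defin}[Contracting system]
A \emph{contracting system} $F$ on a compact metric space $Y$ consists of sets
$D_1,\dots,D_m\subset Y$, of $\lambda$-Lipschitz maps $\phi_i:D_i\to Y$, and of a
closed set $\Delta\subset Y$ that contains $\overline{D_i}\cap\overline{D_j}$ for
all $i\ne j$. A \emph{chain} of length $n$ with \emph{itinerary}
$w=w_0\dots w_{n-1}$ is a sequence $x_0,\dots,x_n$ such that
\[
x_k\in D_{w_k},\qquad x_{k+1}=\phi_{w_k}(x_k)\qquad(0\le k<n).
\]
Let $R_n$ be the set of endpoints $x_n$ of such chains, and let
$\Lambda(F)=\bigcap_n\overline{R_n}$. We call $F$ \emph{Markov} if
$\Lambda(F)\cap\Delta=\emptyset$.

The system is \emph{closed} if the $D_i$ are compact and cover $Y$. A
\emph{selection} of a closed system is a map $f:Y\to Y$ such that, for each $x$,
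$f(x)=\phi_i(x)$ for some $i$ with $x\in D_i$.
\end{defin}

A piecewise contraction $f$ is a selection of the closed system with $Y=X$ and
$D_i=\overline{P_i}$. We call $f$ \emph{robustly Markov} if this system is
Markov. The name is justified by the following variant of results in
\cite{CGMU,JL}, proved in Section~\ref{sec:op}.

\begin{prop}\label{prop:op}
Let $f$ be a selection of a closed Markov system $F$. Then $\Lambda(f)=\Lambda(F)$
is a finite union of periodic orbits, and $f$ is asymptotically periodic.
Moreover, $F$ remains Markov under uniformly small changes of its branches.
\end{prop}

Given a piecewise contraction $f$ and $t\in\bR^d$, let $f_t$ be a piecewise
contraction with the same partition and with branches
\[
\phi_{i,t}(x)=\phi_i(x+t)-t .
\]
It is defined for $|t|\le\rho$ if $\rho>0$ is small enough. Up to conjugacy, this
amounts to translating the partition, as in \cite{G}. Our main result is the
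following (proved in Section~\ref{sec:den}).

\begin{thm}\label{thm:main}
For every piecewise contraction $f$, the set
\[
E(f)=\{t\in\bR^d:\ |t|\le\rho,\ f_t\text{ is not robustly Markov}\}
\]
is compact and satisfies $\dim_H E(f)\le\dim_H\Delta$. In particular, if
$\dim_H\Delta<d$, then $f_t$ is robustly Markov for an open dense set of $t$ of
full measure.
\end{thm}

\begin{rem}
If the branches are affine, analytic, $\cC^r$ or injective near $\overline{P_i}$,
then so are those of $f_t$ for small $t$. If they are $\cC^r$, then $f_t\to f$ in
$\cC^r$ on each $\overline{P_i}$. So the density theorem of \cite{JL} is a
special case, and it holds in each of these classes. The condition
$\dim_H\Delta<d$ allows tangencies, cusps, Lipschitz boundaries and snowflakes.
For $d=1$ and finite $\Delta$, we obtain the theorem of \cite{G} with no
assumption on the branches.
\end{rem}

Next, fix the partition and a closed ball $B\supset X$. For $1\le r\le\infty$,
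let $\cU^r$ be the open subset of $\cC^r(B,\bR^d)^m$ given by the conditions
$\sup_B\|D\phi_i\|<1$ and $\phi_i(\overline{P_i})\subset\mathring X$. Shy sets
are the infinite-dimensional analogue of null sets (see
Appendix~\ref{sec:facts}).

\begin{thm}\label{thm:prev}
If $\dim_H\Delta<d$, then the robustly Markov elements of $\cU^r$ form an open
dense set, and their complement in $\cU^r$ is shy.
\end{thm}

Both theorems follow from a criterion for general families. In a family
$\{F_t\}_{t\in T}$ of contracting systems, $Y$, $m$ and $\lambda$ are fixed,
while $D_{i,t}$, $\phi_{i,t}$ and $\Delta_t$ may depend on $t$.

\begin{defin}[Transversal family]
A family of closed systems indexed by a compact set $T\subset\bR^p$ is
\emph{continuous} if the sets $\{(t,x):x\in D_{i,t}\}$ and
$\{(t,x):x\in\Delta_t\}$ are closed and $\phi_{i,t}(x)$ is continuous in $(t,x)$.
It is \emph{transversal to} $\Gamma\subset\bR^q$ if there are maps
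$G_t:Y\to\bR^q$ with $G_t(\Delta_t)\subset\Gamma$ such that
\begin{equation}\label{eq:T}
|t-t'|\le C\,|G_t(x)-G_{t'}(x')|+C\lambda^n
\end{equation}
whenever $x$ and $x'$ are the endpoints of chains of $F_t$ and $F_{t'}$ with the
same itinerary of length $n$.
\end{defin}

\begin{thm}\label{thm:crit}
Let $\{F_t\}_{t\in T}$ be a family of contracting systems.
\begin{enumerate}[\rm(a)]
\item Let $\nu$ be a measure on $T$ and let $a>0$. Suppose that, for all large
$n$ and all words $w$ of length $n$, the set of $t$ for which some chain of $F_t$
with itinerary $w$ ends within $\lambda^n\diam Y$ of $\Delta_t$ has outer measure
at most $Ce^{-an}$. Then $F_t$ is Markov for $\nu$-almost every $t$.
\item If the family is continuous and transversal to $\Gamma$, then the set of
$t$ for which $F_t$ is not Markov is compact and has Hausdorff dimension at most
$\dim_H\Gamma$.
\end{enumerate}
\end{thm}

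Part (a) shows that hypothesis (E) of \cite{GP1} is redundant; see
Remark~\ref{rem:GP}. Part (b) has the following further consequences.

\begin{cor}\label{cor:fam}
\begin{enumerate}[\rm(i)]
\item If $f$ is a piecewise contraction with $\lambda<1/2$, then the set of small
$t$ for which $f+t$ is not robustly Markov has dimension at most $\dim_H\Delta$.
\item Fix a partition and matrices $A_1,\dots,A_m$ of norm less than $1$. The set
of $(b_i)\in\bR^{md}$ for which the branches $A_ix+b_i$ define a piecewise
contraction that is not robustly Markov has dimension at most
$(m-1)d+\dim_H\Delta$.
\item Let $Y$ be a compact metric space, let $g_1,\dots,g_\ell:Y\to\bR$ be
Lipschitz, and let $\phi_i:Y\to Y$, $i\in\{-1,1\}^\ell$, be contractions. For
$t\in\bR^\ell$, map $x$ to $\phi_i(x)$, where $i_j$ is the sign of $g_j(x)-t_j$
(either sign if this is zero). The resulting map is asymptotically periodic for
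all $t$ outside a set of dimension at most $\ell-1$.
\item Let $A$ be a real $d\times d$ matrix with spectral radius less than $1$.
The map $x\mapsto Ax+b\pmod{\bZ^d}$ of $[0,1)^d$ is asymptotically periodic for
all $b$ outside a set of dimension at most $d-1$.
\end{enumerate}
\end{cor}

Items (ii), (iii) and (iv) extend the almost everywhere results of \cite{BD},
\cite{GP1} and \cite{GP2} respectively. The bound in (iv) is attained by diagonal
matrices with entries in $(0,1)$, as observed in \cite{GP2}.

We turn to optimality (the proofs are in Section~\ref{sec:sharp}). Call an orbit
\emph{wild} if it never meets $\Delta$ and has an infinite limit set. A map with
a wild orbit has an infinite attractor and is not asymptotically periodic,
whatever its values on $\Delta$. In particular it is not Markov, since Markov
maps have finite attractors \cite{CGMU,JL}.

\begin{thm}\label{thm:sharp}
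For every $d\ge1$ and $s\in[d-1,d]$ there is a piecewise contraction $f$ of
$[-3,3]^d$, whose two branches are homotheties, with the following properties.
The set $\Delta$ has Lebesgue measure zero and Hausdorff dimension $s$, and the
set of $|t|\le1$ for which $f_t$ has a wild orbit has Hausdorff dimension $s$. If
$s=d$, then $f_t$ has a wild orbit for every $|t|\le1$.
\end{thm}

\begin{thm}\label{thm:robust}
Let $\phi_i(x)=(x+i)/5$ for $i=0,1$. There is a partition $P_0,P_1$ of $[-3,3]$
such that every piecewise contraction with this partition and with branches
$\psi_i$ satisfying
\[
\sup|\psi_i-\phi_i|\le\tfrac1{100},\qquad \Lip(\psi_i-\phi_i)\le\tfrac1{20}
\]
has a wild orbit. For every $n$, its orbits that avoid $\Delta$ realise at least
$(3/2)^n$ itineraries of length $n$. Hence, for this partition, Markov maps are
not dense in $\cU^r$ for any $r\ge1$.
\end{thm}

Finally, the constant $1/2$ in Corollary~\ref{cor:fam}(i) cannot be increased.
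This is why we use $f_t$ rather than the perturbation $f+t$, which is used in
\cite{JL} for strongly contracting maps.

\begin{prop}\label{prop:half}
For every $\lambda\in(1/2,1)$ there is a piecewise affine contraction $f$ of an
interval, with finite $\Delta$ and slopes of modulus at most $\lambda$, such that
$f+t$ has a Cantor limit set for all small $t$.
\end{prop}

\begin{rem}
Two borderline questions are not settled here. The first is whether Markov maps
are dense in $\cU^r$ when $\Delta$ has measure zero and dimension $d$.
Theorem~\ref{thm:sharp} shows that the translates $f_t$ cannot prove this, while
in Theorem~\ref{thm:robust} the set $\Delta$ has positive measure. The second is
the case $\lambda=1/2$ of Corollary~\ref{cor:fam}(i).
\end{rem}

\section{Openness and periodicity}\label{sec:op}

Let $F$ be a contracting system. Let $\cL$ be the set of itineraries of its
chains, and let $p(n)$ be the number of those of length $n$, with $p(0)=1$.
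Subwords of words in $\cL$ belong to $\cL$. For a left-infinite sequence
$\omega=\dots\omega_{-2}\omega_{-1}$, write
$\omega|n=\omega_{-n}\dots\omega_{-1}$. Let $\Omega$ be the compact set of those
$\omega$ with $\omega|n\in\cL$ for all $n$.

For $w\in\cL$, let $Z_w$ be the closure of the set of endpoints of chains with
itinerary $w$. Then
\[
\diam Z_w\le\lambda^{|w|}\diam Y,\qquad Z_{uw}\subset Z_w .
\]
So for $\omega\in\Omega$ the set $\bigcap_nZ_{\omega|n}$ is a single point
$\pi(\omega)$, and $\pi$ is continuous. We have $\pi(\Omega)=\Lambda(F)$. Indeed,
if $x\in\Lambda(F)$, then the set of $w$ with $x\in Z_w$ is infinite and closed
under taking suffixes, so K\"onig's lemma gives $\omega$ with $\pi(\omega)=x$.
The other inclusion is clear. Thus $F$ is Markov if and only if the compact set
\[
S=\pi^{-1}(\Delta)
\]
is empty. The next lemma says that itineraries can branch only near $S$.

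\begin{lem}\label{lem:branch}
Let $W_0$ be a finite set of words such that every $\omega\in S$ ends with a word
of $W_0$. Then, for all large $n$,
\begin{equation}\label{eq:rec}
p(n+1)\le p(n)+m\sum_{w\in W_0}p(n-|w|).
\end{equation}
\end{lem}

\begin{proof}
Call a word $u$ \emph{special} if $ui,uj\in\cL$ for two letters $i\ne j$. We
claim that every long enough special word ends with a word of $W_0$. If not,
there are letters $i\neq j$ and words $u_k$ with $|u_k|\to\infty$ and
$u_ki,u_kj\in\cL$, none of which ends with a word of $W_0$. Passing to a
subsequence, we may assume that $u_k$ converges to some $\omega\in\Omega$. For
every $n$, both $(\omega|n)i$ and $(\omega|n)j$ are in $\cL$, so $Z_{\omega|n}$
meets both $D_i$ and $D_j$. Hence
$\pi(\omega)\in\overline{D_i}\cap\overline{D_j}\subset\Delta$. Then $\omega$ ends
with a word of $W_0$, and so does $u_k$ for large $k$. This contradiction proves
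the claim.

For large $n$ there are therefore at most $\sum_{w\in W_0}p(n-|w|)$ special words
of length $n$. Each has at most $m$ extensions to the right, and every other word
has at most one.
\end{proof}

\begin{proof}[\bf\em Proof of Proposition~\ref{prop:op}]
Since $S=\emptyset$, we may take $W_0=\emptyset$ in Lemma~\ref{lem:branch}. Thus
$p(n)$ is bounded, so $\Omega$ and $Q=\Lambda(F)$ are finite. As $F$ is closed,
the sets $R_n$ are compact and decrease to $Q$. From $f(R_n)\subset R_{n+1}$ we
get $f(Q)\subset Q$.

Let $q\in Q$. For each $n$ we can write $q=\phi_{i_n}(y_n)$ with
$y_n\in R_n\cap D_{i_n}$. Along a subsequence we obtain $q=\phi_i(y)$ with
$y\in Q\cap D_i$. Since $y\notin\Delta$, it lies in no other $D_j$, and so
$f(y)=q$. Thus $f$ permutes $Q$. It follows that $Q\subset f^n(Y)\subset R_n$ for
all $n$, whence $\Lambda(f)=Q$.

Choose $\ve>0$ such that each ball $B(q,\ve)$, $q\in Q$, meets only one $D_i$. On
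this ball, $\dist(f(x),f(q))\le\lambda\dist(x,q)$. For large $n$ these balls
cover $R_n$, so every orbit converges to the orbit of some $q\in Q$.

Finally, by compactness, a closed system is Markov if and only if
\begin{equation}\label{eq:finite}
R_n\cap\Delta=\emptyset\quad\text{for some }n.
\end{equation}
If systems with branches converging uniformly to those of $F$ had chains of
length $n$ ending in $\Delta$, then a subsequence of these chains would converge
to such a chain of $F$. So \eqref{eq:finite} is an open condition.
\end{proof}

The last argument also shows that, in a continuous family, the set of $t$ for
which $F_t$ is not Markov is compact.

\section{Density}\label{sec:den}

The proof has two steps. The first bounds the entropy of a single system by the
growth rate of the words that lead to $\Delta$. When $\cL$ is infinite, the
\emph{entropy} is $h=\lim_n\frac1n\log p(n)\ge0$; the limit exists because $p$ is
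submultiplicative.

\begin{prop}\label{prop:entropy}
Suppose that $\cL$ is infinite. Let $W$ be a set of words such that, for each
$\omega\in S$, we have $\omega|n\in W$ for infinitely many $n$. If $\gamma>0$ and
$\sum_{w\in W}e^{-\gamma|w|}<\infty$, then $h\le\gamma$.
\end{prop}

The second step applies this to a typical member of a family. We write $\cL_t$
and $S_t$ for the objects attached to $F_t$.

\begin{prop}\label{prop:drop}
Let $\{F_t\}_{t\in T}$ be a family of contracting systems, let $\nu$ be a measure
on $T$, and let $a>0$. Suppose that to each word $w$ there corresponds a
measurable set $B_w\subset T$ such that
\begin{enumerate}[\rm(1)]
\item $\nu(B_w)\le Ce^{-a|w|}$;
\item if $\omega\in S_t$, then $t\in B_{\omega|n}$ for infinitely many $n$.
\end{enumerate}
Then $F_t$ is Markov for $\nu$-almost every $t$.
\end{prop}

These propositions give the general criterion.

\begin{proof}[\bf\em Proof of Theorem~\ref{thm:crit}]
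(a) For long words $w$, let $B_w$ be a measurable set of measure at most
$Ce^{-a|w|}$ containing the set in the hypothesis. For the others, let
$B_w=\emptyset$. If $\omega\in S_t$, then every chain of $F_t$ with itinerary
$\omega|n$ ends within $\lambda^n\diam Y$ of $\pi(\omega)\in\Delta_t$. So
Proposition~\ref{prop:drop} applies.

(b) The exceptional set $E$ is compact by Section~\ref{sec:op}. Suppose that
$\dim_HE>s>s'>\dim_H\Gamma$. Frostman's lemma gives a probability measure $\nu$
on $E$ with $\nu(U)\le C(\diam U)^s$ for all Borel sets $U$.

The $s'$-dimensional Hausdorff measure of $\Gamma$ is zero. Putting together a
sequence of covers of $\Gamma$, we find sets $U_j$ and integers $n_j\geq 1$ such
that every point of $\Gamma$ lies in $U_j$ for infinitely many $j$, and
\[
\diam U_j\le\lambda^{n_j},\qquad \sum_j\lambda^{n_js'}\le1 .
\]
For each $n$ there are at most $\lambda^{-ns'}$ indices $j$ with $n_j=n$.

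For a word $w$ of length $n$ and an index $j$ with $n_j=n$, consider the set of
$t$ for which some chain of $F_t$ with itinerary $w$ ends at a point $x$ with
$G_t(x)\in U_j$. By \eqref{eq:T} it has diameter at most $C\lambda^n$. Let $B_w$
be the union, over these $j$, of the closures of these sets. Then
$\nu(B_w)\le C\lambda^{(s-s')n}$, which is condition (1).

Let $\omega\in S_t$. As $F_t$ is closed, $x=\pi(\omega)$ is the endpoint of a
chain with itinerary $\omega|n$ for every $n$. The point $G_t(x)\in\Gamma$ lies
in infinitely many $U_j$, and the corresponding $n_j$ are unbounded. This gives
condition (2). By Proposition~\ref{prop:drop}, $\nu(E)=0$, a contradiction.
\end{proof}

The idea behind the two propositions is as follows. If the entropy is $h$, there
are about $e^{hn}$ itineraries of length $n$. For a typical parameter, only a
proportion $e^{-an}$ of them ends near $\Delta$. But those are the only ones that
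can branch, so they must carry all the entropy. This is impossible unless $h\le a$,
and when $h$ is smaller than $a$ there are typically no such itineraries of
large length.

A union bound over itineraries, once they are known to be few, is the method of
\cite{BD,G,GP1}. Counting words through special words is standard \cite{Ca}, and
the comparison of the entropy with the growth of the words at which constraints
occur is in the spirit of \cite{Bz}. The new point is that the union bound can be
used when the entropy is positive, in order to lower it.

\subsection{Counting itineraries and the proof of Proposition~\ref{prop:entropy}}

\begin{proof}[\bf\em Proof of Proposition~\ref{prop:entropy}]
Put $z=e^{-\gamma}<1$. After removing finitely many words from $W$, we may assume
that $m\sum_{w\in W}z^{|w|}\le1-z$. Every $\omega\in S$ still ends with a word of
$W$. As $S$ is compact, a finite subset $W_0\subset W$ has the same property. So
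\eqref{eq:rec} holds for all $n\ge n_0$, for some $n_0\ge\max_{W_0}|w|$.

Choose $M$ such that $p(k)\le Mz^{-k}$ for all $k\le n_0$. If this bound holds for
all $k\le n$, where $n\ge n_0$, then
\[
p(n+1)\le Mz^{-n}\Bigl(1+m\sum_{w\in W_0}z^{|w|}\Bigr)\le Mz^{-n}(2-z)\le Mz^{-n-1},
\]
because $z(2-z)\le1$. By induction it holds for all $n$, so $h\le\gamma$.
\end{proof}

\subsection{The entropy drop and the proof of Proposition~\ref{prop:drop}}

\begin{proof}[\bf\em Proof of Proposition~\ref{prop:drop}]
Let $\cW$ be a non-empty set of words of a common length $N$, and put
$\beta(\cW)=\frac1N\log\#\cW$. Let $[\cW]$ be the set of words all of whose
subwords of length $N$ belong to $\cW$. Cutting words into blocks of length $N$,
we see that $[\cW]$ has at most $m^Ne^{\beta(\cW)n}$ words of length $n$. By (1),
the function
\[
H_\cW(t)=\sum_{w\in[\cW]}e^{-(\beta(\cW)-a/2)|w|}\,\mathbf 1_{B_w}(t)
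\]
satisfies
\[
\int H_\cW\,d\nu\le Cm^N\sum_{n\ge0}e^{-an/2}<\infty .
\]
There are only countably many sets $\cW$. So, for $\nu$-almost every $t$, we have
$H_\cW(t)<\infty$ for all $\cW$ simultaneously.

Fix such a $t$. If $\cL_t$ is finite, then $S_t$ is empty. Otherwise let $h$ be
the entropy of $F_t$. Choose $N$ so large that the set $\cW$ of words of length
$N$ in $\cL_t$ satisfies $\beta(\cW)<h+a/4$. Let
\[
W=\{w\in\cL_t:\ t\in B_w\}.
\]
Since $\cL_t\subset[\cW]$ and $\beta(\cW)-a/2<h-a/4$,
\begin{equation}\label{eq:sum}
\sum_{w\in W}e^{-(h-a/4)|w|}\le H_\cW(t)<\infty .
\end{equation}
By (2), each $\omega\in S_t$ has $\omega|n\in W$ for infinitely many $n$. If
$h>a/4$, then Proposition~\ref{prop:entropy} gives $h\le h-a/4$, which is absurd.
So $h\le a/4$, and every term in \eqref{eq:sum} is at least $1$. Hence $W$ is
finite, and therefore $S_t=\emptyset$.
\end{proof}

\subsection{Transversality and the proofs of the main results}

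All the families used in Theorems~\ref{thm:main} and~\ref{thm:prev} and in
Corollary~\ref{cor:fam} are continuous, so it remains to check \eqref{eq:T}. We
denote by $(x_k)$ and $(x_k')$ two chains of length $n$ with the same itinerary,
for parameters $t$ and $t'$, and we put $v_k=x_k-x_k'$ and $u=t-t'$. Non-compact
parameter sets are covered by countably many compact ones.

\begin{proof}[\bf\em Proof of Theorem~\ref{thm:main}]
The sequences $x_k+t$ and $x_k'+t'$ are obtained by applying the same maps
$\phi_i$. Hence $|v_n+u|\le\lambda^n(\diam X+2\rho)$. This gives \eqref{eq:T}
with $G_t(x)=x$ and $\Gamma=\Delta$, and Theorem~\ref{thm:crit}(b) applies.
\end{proof}

\begin{proof}[\bf\em Proof of Theorem~\ref{thm:prev}]
The set $\mathcal N\subset\cU^r$ of elements that are not robustly Markov is
relatively closed, by Proposition~\ref{prop:op}. Shy sets have empty interior and
are stable under countable unions, and $\cU^r$ is separable. So it suffices to
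find, for each $\Phi^0=(\phi_i^0)\in\cU^r$, an open neighbourhood $\cV$ such that
$\mathcal N\cap\cV$ is shy.

Take $\lambda<1$ with $\sup_B\|D\phi_i^0\|<\lambda$ for all $i$, and put
$\eta=(1-\lambda)/6$. Choose matrix-valued polynomials $Q_i$ and $\ve>0$ such
that, for $x,y\in B$ with $|x-y|\le\ve$,
\[
\|Q_i(x)+D\phi^0_i(x)-I\|<\eta,\qquad \|D\phi_i^0(x)-D\phi_i^0(y)\|<\eta .
\]
For $t\in\bR^d$, write $Qt=(Q_i(\cdot)t)_i\in\cC^r(B,\bR^d)^m$. Let
$\cV'\subset\cU^r$ be the open set of those $(\psi_i)$ with
$\sup_B\|D\psi_i\|<\lambda$ and $\sup_B\|D\psi_i-D\phi_i^0\|<\eta$. Choose an
open set $\cV\ni\Phi^0$ and $\rho>0$ such that $\cV+Qt\subset\cV'$ for
$|t|\le2\rho$, and such that $2\rho\|Q_i\|\le(1-\lambda)\ve/2$ on $B$.

Let $\Phi\in\cC^r(B,\bR^d)^m$. If the family $\Phi+Qt$, $|t|\le\rho$, meets
$\cV$, then it is contained in $\cV'$. In that case, if $i$ is the letter used at
time $k$,
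\[
v_{k+1}=A_kv_k+Q_i(x_k')u,
\]
where $A_k$ is the average of $D(\phi_i+Q_it)$ over the segment from $x_k'$ to
$x_k$. Since $\|A_k\|\le\lambda$, we have $|v_k|\le\lambda^k\diam X+\ve/2$. This
is at most $\ve$ for $k\ge k_0$, where $k_0$ does not depend on the chains. For
such $k$ we get $\|A_k+Q_i(x_k')-I\|\le3\eta$, and so
\[
|v_{k+1}-u|\le\lambda|v_k-u|+3\eta|u| .
\]
Iterating gives $|v_n-u|\le C\lambda^n+|u|/2$. Thus \eqref{eq:T} holds with
$G_t(x)=x$ and $\Gamma=\Delta$. By Theorem~\ref{thm:crit}(b), the set of
$|t|\le\rho$ with $\Phi+Qt\in\mathcal N\cap\cV$ is Lebesgue null, for every
$\Phi$. So the image under $t\mapsto Qt$ of normalised Lebesgue measure on
$\{|t|\le\rho\}$ vanishes on every translate of $\mathcal N\cap\cV$.
\end{proof}

\begin{proof}[\bf\em Proof of Corollary~\ref{cor:fam}]
We apply Theorem~\ref{thm:crit}(b), together with Proposition~\ref{prop:op} in
cases (iii) and (iv).

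(i) Here $|v_{k+1}-u|\le\lambda|v_k|$. Hence
$|v_{n-1}|\le|u|/(1-\lambda)+C\lambda^n$, and
\[
|v_n|\ge|u|-\lambda|v_{n-1}|\ge\frac{1-2\lambda}{1-\lambda}\,|u|-C\lambda^n .
\]
Take $G_t(x)=x$ and $\Gamma=\Delta$.

(ii) The linear map $L:\bR^d\to\bR^{md}$, $Ly=((I-A_i)y)_i$, is injective. Let
$V$ be a complement of its range, and write $b=Ly+c$ with $c=(c_i)\in V$. Along a
chain, $x_{k+1}-y=A_i(x_k-y)+c_i$. Hence
\[
|(x_n-y)-(x_n'-y')|\le C\lambda^n+C|c-c'| .
\]
So \eqref{eq:T} holds with $G_b(x)=(x,c)$ and $\Gamma=\Delta\times V$, which has
dimension $\dim_H\Delta+(m-1)d$.

(iii) Let $D_{i,t}=\{x: i_j(g_j(x)-t_j)\ge0\text{ for all }j\}$ and
$G_t(x)=(g_j(x)-t_j)_j$. Let $\Gamma$ be the union of the coordinate hyperplanes
of $\bR^\ell$, and let $\Delta_t=G_t^{-1}(\Gamma)$. The branches do not depend on
$t$, so $\dist(x_n,x'_n)\le C\lambda^n$, and \eqref{eq:T} follows.

(iv) We may take $b\in[0,1]^d$. Equip $Y=[0,1]^d$ with a norm in which $A$ is a
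$\lambda$-contraction. For $j$ in a large enough finite subset of $\bZ^d$, put
\[
\phi_{j,b}(x)=Ax+b-j,\qquad D_{j,b}=\{x\in Y:\phi_{j,b}(x)\in Y\}.
\]
Let $\Gamma$ be the set of points with an integer coordinate, let $G_b(x)=Ax+b$,
and let $\Delta_b=Y\cap G_b^{-1}(\Gamma)$. The given formula defines a selection
of this system, with values in $[0,1)^d$. Since $v_{k+1}=Av_k+u$, where $u=b-b'$,
\[
G_b(x_n)-G_{b'}(x_n')=Av_n+u=(I-A)^{-1}u+O(\lambda^n),
\]
which gives \eqref{eq:T}.
\end{proof}

\begin{rem}\label{rem:GP}
In \cite{GP1}, $Y$ is a compact metric space with connected balls. The map with
parameter $t\in\bR^p$ has disjoint connected open pieces $D_{i,t}$ with dense
union, and bi-Lipschitz branches $\phi_{i,t}:Y\to Y$ that contract by $\lambda$.
The singular set is $\Delta_t=Y\setminus\bigcup_iD_{i,t}$. Write $\phi_t^w$ for
the composition of the branches along $w$. Hypothesis (T) on a parameter
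neighbourhood $T$ says that there are $x_*\in Y$ and $\alpha,c>0$ such that
\[
\operatorname{Leb}^*\{t\in T:\dist(\phi^w_t(x_*),\Delta_t)\le\ve\}\le c\,\ve^\alpha
\]
for all small $\ve$ and all long words $w\in\bigcup_{t\in T}\cL_t$. Every chain
with itinerary $w$ ends within $\lambda^{|w|}\diam Y$ of $\phi_t^w(x_*)$. So,
taking $\ve=2\lambda^{|w|}\diam Y$, we see that Theorem~\ref{thm:crit}(a) applies
and gives $\Lambda(F_t)\cap\Delta_t=\emptyset$ for almost every $t\in T$.

The set $\Lambda(F_t)$ is the one denoted by $\Omega(f_t)$ in
\cite[Section~3]{GP1}. It is proved there that, if it avoids $\Delta_t$, then the
map is asymptotically periodic on the set of points whose orbits avoid
$\Delta_t$. Thus the main theorem of \cite{GP1} holds without hypothesis (E).
\end{rem}

\section{Sharpness}\label{sec:sharp}

\subsection{From trapped orbits to wild orbits}

We consider pairs $\psi=(\psi_0,\psi_1)$ of maps of $\bR$ such that
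\begin{equation}\label{eq:bilip}
\tfrac1{10}|x-y|\le|\psi_i(x)-\psi_i(y)|\le\tfrac14|x-y| .
\end{equation}
For $\omega\in\{0,1\}^\bZ$, put
\[
\xi_k(\omega)=\lim_{n\to\infty}\psi_{\omega_{k-1}}\circ\dots\circ\psi_{\omega_{k-n}}(0),
\qquad\text{so that}\qquad \xi_{k+1}=\psi_{\omega_k}(\xi_k).
\]
We call $\psi$ \emph{separated} if $\xi_0(\omega)$ determines $(\omega_k)_{k<0}$.
We call $\omega$ \emph{aperiodic} if $(\omega_k)_{k\ge0}$ is not eventually
periodic.

\begin{lem}\label{lem:wild}
Let $K\subset[-2,2]$ be a non-empty compact set with empty interior. There is a
partition $P_0,P_1$ of $[-3,3]$, whose boundary $\Delta$ is the union of $K$ and
a countable set, with the following property. Let $f$ be a piecewise contraction
with this partition and with separated branches $\psi$ satisfying
\eqref{eq:bilip}. If $\xi_k(\omega)\in K$ for all $k\ge0$, then there is $z$ with
$f^k(z)\in P_{\omega_k}$ for all $k\ge0$. If $\omega$ is aperiodic, then the
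orbit of $z$ is wild.
\end{lem}

\begin{proof}
Take $P_i=O_i\cap(-3,3)$, with $O_i$ as in Lemma~\ref{lem:real}. The union
$P_0\cup P_1$ is dense in $[-3,3]$, and its complement there is $\Delta$.
Lemma~\ref{lem:real}, with $g_k=\psi_{\omega_k}$ and $x=\xi_0$, gives a point $z$
such that $f^k(z)\in P_{\omega_k}$ and $|f^k(z)-\xi_k|\le4^{-k}/2$ for all
$k\ge0$.

Suppose that the limit set of $z$ has $c<\infty$ points. It is also the set of
accumulation points of $(\xi_k)_{k\ge0}$. By separation, $\xi_0$ is a continuous
injective function of $(\omega_k)_{k<0}$. So at most $c$ words of length $c$
occur infinitely often in $(\omega_k)_{k\ge0}$. Some tail of this sequence then
has at most $c$ subwords of length $c$, and it is eventually periodic by the
Morse--Hedlund theorem.
\end{proof}

\subsection{Null boundaries and the proof of Theorem~\ref{thm:sharp}}

\begin{proof}[\bf\em Proof of Theorem~\ref{thm:sharp}]
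First let $d=1$ and $\phi_i(x)=(x+i)/5$ for $i=0,1$. For $|t|\le1$ the branches
$\phi_{i,t}$ map $[-3,3]$ into its interior and satisfy \eqref{eq:bilip}. For
these branches, $\xi_k(\omega)=\zeta_k(\omega)-t$, where
\begin{equation}\label{eq:zeta}
\zeta_k(\omega)=\sum_{n\ge1}\omega_{k-n}5^{-n}\in[0,\tfrac14].
\end{equation}
In particular, they are separated.

Let $s<1$. Take a non-empty compact set $K_0\subset[0,\frac12]$ of dimension $s$,
and a Sturmian sequence $\omega$. It is aperiodic and has $n+1$ subwords of
length $n$. So the closure $Z$ of $\{\zeta_k(\omega):k\ge0\}$ is covered by $n+1$
intervals of length $5^{-n}$, and has box dimension zero. Hence $K=Z-K_0$ has
Hausdorff dimension $s$. With the partition of Lemma~\ref{lem:wild}, we have
$\dim_H\Delta=s$, and $f_t$ has a wild orbit for every $t\in K_0$. By
Theorem~\ref{thm:main}, the set of all $t$ with a wild orbit has dimension at
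most $s$.

For $s=1$, use instead the null set $K$ of Lemma~\ref{lem:kakeya}. Then $\Delta$
is null, and $f_t$ has a wild orbit for every $|t|\le1$. Theorem~\ref{thm:main}
forces $\dim_H\Delta=1$.

For $d>1$, start from the one-dimensional example of dimension $s-d+1$. Take the
pieces $P_i\times(-3,3)^{d-1}$ and the branches $(x,y)\mapsto(\phi_i(x),y/5)$.
The boundary is null and has dimension $s$. The map $f_t$ has a wild orbit
whenever the one-dimensional map whose parameter is the first coordinate of $t$
has one. The upper bound again comes from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Thick boundaries and the proof of Theorem~\ref{thm:robust}}

\begin{proof}[\bf\em Proof of Theorem~\ref{thm:robust}]
Let $I=[-\frac1{10},\frac12]$ and $n_j=j+5$. Let $I_1,I_2,\dots$ be open
intervals centred at the rational points of $I$, with $|I_j|=10^{-n_j}/2$. The
set $K=I\setminus\bigcup_jI_j$ is compact, non-empty and has empty interior. Take
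the partition given by Lemma~\ref{lem:wild}.

Let $\psi$ be as in the statement. It satisfies \eqref{eq:bilip}, and
\[
\psi_0(I)\subset[-0.03,0.11],\qquad \psi_1(I)\subset[0.17,0.31].
\]
These two intervals lie in $I$ and are more than $1/20$ apart. Hence
$\xi_k(\omega)\in I$ for all $k$ and $\omega$. Moreover, if $\omega$ and
$\omega'$ differ somewhere in the positions $-n,\dots,-1$, then
$|\xi_0(\omega)-\xi_0(\omega')|\ge10^{-n}/2$. So $\psi$ is separated, and for
each $j$ there is a word $w^j$ of length $n_j$, depending on $\psi$, such that
\[
\xi_k(\omega)\in I_j\quad\Longrightarrow\quad\omega_{k-n_j}\dots\omega_{k-1}=w^j .
\]
Let $\Sigma\subset\{0,1\}^\bZ$ be the set of sequences that contain none of the
words $w^j$. For $\omega\in\Sigma$ we have $\xi_k(\omega)\in K$ for all $k$.

We show that $\Sigma$ is large by a standard count (compare \cite{Mi}). Let $a_n$
be the number of words of length $n$ that contain no $w^j$, with $a_0=1$.
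Appending a letter to such a word can create a $w^j$ only at the end. So, if
$a_{k+1}\ge\frac32a_k$ for all $k<n$, then
\[
a_{n+1}\ge2a_n-\sum_{j:\,n_j\le n+1}a_{n+1-n_j}
\ge a_n\Bigl(2-\sum_{j\ge1}(\tfrac23)^{j+4}\Bigr)\ge\tfrac32a_n .
\]
By induction, $a_n\ge(3/2)^n$ for all $n$.

Let $b_k$ be the number of words of length $k$ that occur in $\Sigma$. By
compactness, there is $r=r(k)$ such that a word of length $k$ occurs in $\Sigma$
as soon as it can be extended by $r$ letters on both sides without creating a
$w^j$. Hence $a_{Nk+2r}\le2^{2r}b_k^N$ for all $N$. Letting $N\to\infty$ gives
$b_k\ge(3/2)^k$.

There are only countably many eventually periodic one-sided sequences, while a
subshift of positive entropy has uncountably many one-sided sequences. So
$\Sigma$ contains an aperiodic sequence. Lemma~\ref{lem:wild} now gives both the
wild orbit and the bound on the number of itineraries.

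Finally, if $\psi$ is $\cC^1$-close to $\phi$ on the interval $B$, we extend
$\psi_i-\phi_i$ by constants outside $B$, and the above applies. So a non-empty
open subset of $\cU^r$ contains no Markov map.
\end{proof}

\subsection{Additive perturbations and the proof of Proposition~\ref{prop:half}}

\begin{proof}[\bf\em Proof of Proposition~\ref{prop:half}]
The positive root $\mu$ of $\mu+\mu^2+\dots+\mu^{n-1}=1$ decreases to $1/2$ as
$n\to\infty$. Fix $n\ge3$ such that $\mu\le\lambda$. Choose $b\in(1-\mu^n,1)$ such
that the map $g(x)=\mu^nx+b\pmod1$ of $[0,1)$ has a Cantor limit set. Extend its
two affine branches to the left and to the right, so that $g$ is defined on $\bR$
and $|g(x)|\le\mu^n|x|+1$.

Fix $H>\mu^{1-n}/(1-\mu)$. Let $X$ be the union of $n$ adjacent intervals
$X_0,\dots,X_{n-1}$ of length $2H$. On each of them, use the coordinate
$x\in[-H,H]$ centred at the midpoint. In these coordinates, define $f$ by
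\[
\begin{aligned}
X_0&\to X_1, & x&\mapsto-\mu^{1-n}g(x),\\
X_j&\to X_{j+1}, & x&\mapsto\mu x\qquad(1\le j\le n-2),\\
X_{n-1}&\to X_0, & x&\mapsto-\mu x .
\end{aligned}
\]
All slopes are $\pm\mu$, and the closure of each image lies in the interior of
the target interval. For small $t$ and $x\in[0,1)\subset X_0$,
\[
(f+t)^n(x)=g(x)+t\,(1-\mu-\dots-\mu^{n-1})=g(x).
\]
So $f+t$ has a Cantor limit set.
\end{proof}

\appendix

\section{Technical lemmata}\label{sec:tech}

The first lemma colours the complement of a nowhere dense set so finely that any
orbit inside the set can be shadowed with any prescribed sequence of colours.

\begin{lem}\label{lem:real}
Let $K\subset\bR$ be a non-empty compact set with empty interior. There are
disjoint open sets $O_0,O_1$, such that $\bR\setminus(O_0\cup O_1)$ is the union
of $K$ and a countable set, with the following property.

Let $g_0,g_1,\dots:\bR\to\bR$ satisfy the bounds \eqref{eq:bilip}, and put
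$\Psi_0=\mathrm{id}$ and $\Psi_k=g_{k-1}\circ\dots\circ g_0$. Suppose that
$\Psi_k(x)\in K$ for all $k\ge0$. Then, for every sequence $(\omega_k)_{k\ge0}$
in $\{0,1\}$, there is $z$ with $|z-x|\le1/2$ and $\Psi_k(z)\in O_{\omega_k}$ for
all $k\ge0$.
\end{lem}

\begin{proof}
Write $\delta(y)=\dist(y,K)$, and put
\[
K'=K\cup\bigcup_{j\ge0}\{\delta=4^{-j}\},\qquad
V_j=\{4^{-j-1}<\delta<4^{-j}\}\quad(j\ge0).
\]
Each set $\{\delta=4^{-j}\}$ is finite, so $K'$ is compact with empty interior.
Hence for each $\ell>0$ there is $\kappa(\ell)>0$ such that every interval of
length at least $\ell$ contains a closed interval of length $\kappa(\ell)$
disjoint from $K'$. Define
\[
\ve_{-1}=1,\qquad \ve_j=\tfrac13\,\kappa\bigl(\tfrac34\,10^{-j}\ve_{j-1}\bigr)\quad(j\ge0).
\]
Call $(n\ve_j,(n+1)\ve_j)$, $n\in\bZ$, a \emph{$j$-cell of colour} $n\bmod2$. For
each $j$, put in $O_i$ the points of $V_j$ that lie in a $j$-cell of colour $i$.
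Also put $\{\delta>1\}$ in $O_0$. These sets depend only on $K$, and the
complement of their union has the required form.

Let $J_{-1}=[x-\frac12,x+\frac12]$. We construct closed intervals
$J_j\subset J_{j-1}$ of length $\frac34\ve_j$, for $j\ge0$, such that
\begin{enumerate}[(a)]
\item $\Psi_j(J_j)\cap K'=\emptyset$;
\item for each $k\le j$, the set $\Psi_k(J_j)$ lies in a $j$-cell of colour $\omega_k$.
\end{enumerate}
The interval $\Psi_j(J_{j-1})$ has length at least $\frac34 10^{-j}\ve_{j-1}$. So
there is a closed interval $J\subset J_{j-1}$ such that $\Psi_j(J)$ has length
$3\ve_j$ and avoids $K'$. An interval of length at least $3\ve_j$ contains
$j$-cells of both colours. We can thus shrink $J$ so that $\Psi_j(J)$ is a closed
interval of length $\frac34\ve_j$ inside a $j$-cell of colour $\omega_j$. If
$j\ge1$, then $\Psi_{j-1}(J)$ now has length at least $3\ve_j$, by
\eqref{eq:bilip}. So we can repeat the shrinking for $k=j-1,\dots,0$. The final
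interval is $J_j$.

Let $z\in\bigcap_jJ_j$ and $k\ge0$. By (a), $\Psi_k(z)\notin K'$. Also
\[
\delta(\Psi_k(z))\le|\Psi_k(z)-\Psi_k(x)|\le4^{-k}/2 .
\]
So $\Psi_k(z)\in V_j$ for some $j\ge k$, and (b) gives $\Psi_k(z)\in O_{\omega_k}$.
\end{proof}

The second lemma constructs a set of Kakeya type. It uses the fact that a
quadratic polynomial takes only about half of the values modulo a prime. This
device is familiar from Kakeya sets over finite fields, and was used with many
primes at once in \cite{GR}.

\begin{lem}\label{lem:kakeya}
Let $\zeta_k$ be as in \eqref{eq:zeta}. There is a compact set $K\subset[-2,2]$
of measure zero such that, for every $t\in[-1,1]$, some aperiodic
$\omega\in\{0,1\}^\bZ$ satisfies $\zeta_k(\omega)-t\in K$ for all $k\in\bZ$.
\end{lem}

\begin{proof}
Put $N_0=1$ and, for $j\ge1$,
\[
L_j=6^j,\qquad q_j=5^{L_j}-1,\qquad N_j=N_{j-1}L_jq_j .
\]
Then $5^{L_j}\equiv 5^{N_j}\equiv1\pmod{q_j}$. Define
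\[
\Xi_j=\{5^{-k}(\tau^2+e)-\tau:\ k\in\bZ,\ e\in\{0,1\},\ \tau\in\bZ/q_j\bZ\}
\subset\bZ/q_j\bZ .
\]

\emph{The set $K$.} The number $L_j$ has $(j+1)^2-2$ divisors that are at least
$3$. By Zsigmondy's theorem, $q_j$ has at least that many distinct odd prime
factors. For fixed $k$ and $e$, the polynomial $5^{-k}(\tau^2+e)-\tau$ takes
$(p+1)/2\le2p/3$ values modulo each such prime $p$. There are at most $L_j$
values of $5^{-k}$ modulo $q_j$. By the Chinese remainder theorem,
\[
\#\Xi_j/q_j\le2\cdot6^j\,(2/3)^{(j+1)^2-2}\longrightarrow0 .
\]
Let $K_j$ be the set of $y\in\bR$ such that $(5^{N_j}-1)y$ is within distance $2$
of an integer whose class modulo $q_j$ lies in $\Xi_j$. The set $K_j$ is closed.
It is invariant under translation by $q_j/(5^{N_j}-1)$, which is the reciprocal
of an integer. So it has measure at most $4\,\#\Xi_j/q_j$ in each unit interval.
Hence $K=[-2,2]\cap\bigcap_jK_j$ is compact and null.

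\emph{The sequence $\omega$.} Fix $t\in[-1,1]$ and put
$\tau_j=\lfloor(5^{N_j}-1)t\rfloor$. Set $\omega_0=0$. At step $j\ge1$ we define
$\omega$ on $N_{j-1}\bZ\setminus N_j\bZ$, periodically with period $N_j$. The
$q_j-1$ positions $l=nN_{j-1}L_j$, $1\le n<q_j$, belong to this set, lie in
$(0,N_j)$, and satisfy $5^l\equiv1\pmod{q_j}$. Whatever values are given to the
other positions, we can put a suitable number of ones in these so that
\begin{equation}\label{eq:checksum}
\sum_{l=1}^{N_j-1}\omega_l5^l\equiv\tau_j^2\pmod{q_j}.
\end{equation}
The position $N_{j-1}$ is one of the other positions, so the values
$\omega_{N_0},\omega_{N_1},\dots$ can be chosen freely. This gives uncountably
many sequences $(\omega_k)_{k\ge0}$, and we choose an aperiodic one.

\emph{Conclusion.} Fix $k\in\bZ$ and $j\ge1$, and drop the index $j$ from $N$,
$q$ and $\tau$. By \eqref{eq:zeta},
\[
5^N\zeta_k=c+\zeta_{k-N},\qquad\text{where}\quad
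c=\sum_{l=k-N}^{k-1}\omega_l5^{N+l-k}\in\bZ .
\]
The sequence $\omega$ is $N$-periodic on $\bZ\setminus N\bZ$, and the range of
summation contains exactly one multiple of $N$. Let $e$ be the value of $\omega$
there. Since $5^N\equiv1\pmod q$, equation \eqref{eq:checksum} gives
$c\equiv5^{-k}(\tau^2+e)\pmod q$. So the class of $c-\tau$ lies in $\Xi_j$.
Moreover,
\[
\bigl|(5^N-1)(\zeta_k-t)-(c-\tau)\bigr|\le|\zeta_{k-N}-\zeta_k|+1\le2 .
\]
Thus $\zeta_k-t\in K_j$ for every $j$. As $|\zeta_k-t|\le2$, we get
$\zeta_k-t\in K$.
\end{proof}

\section{Classical facts}\label{sec:facts}

\subsection*{Dimension \cite[Chapter 8]{Ma}}
If $E\subset\bR^p$ is compact and $\dim_HE>s>0$, then $E$ carries a probability
measure $\nu$ with $\nu(U)\le C(\diam U)^s$ for all Borel sets $U$ (Frostman's
lemma). For non-empty compact sets $A$ and $B$,
\[
\dim_HA+\dim_HB\le\dim_H(A\times B)\le\dim_HA+\overline{\dim}_{\mathrm{box}}B .
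\]

\subsection*{Prevalence \cite{HSY}}
A Borel subset of a complete metric linear space is \emph{shy} if some compactly
supported probability measure vanishes on all its translates. Shy sets have empty
interior, and a countable union of shy sets is shy. The complement of a shy set
is called \emph{prevalent}.

\subsection*{Words \cite[Chapters 1 and 2]{Lo}}
A one-sided sequence with at most $n$ subwords of length $n$, for some $n$, is
eventually periodic (Morse--Hedlund). Sturmian sequences are not eventually
periodic and have $n+1$ subwords of each length $n$.

\subsection*{Primitive divisors \cite{Z}}
For each $n\ge3$ there is a prime that divides $5^n-1$ and divides no $5^k-1$
with $1\le k<n$. This prime is odd, since $2$ divides $5-1$.

\subsection*{Contracted rotations \cite{Bu,LN}}
For each $\theta\in(0,1)$ there is $b\in(1-\theta,1)$ such that the map
$x\mapsto\theta x+b\pmod1$ of $[0,1)$ has irrational rotation number. Its limit
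sets are then Cantor sets.

\begin{thebibliography}{CGMU}

\bibitem[BD]{BD} H. Bruin and J. H. B. Deane, \emph{Piecewise contractions are
asymptotically periodic}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1389--1395.

\bibitem[Bu]{Bu} Y. Bugeaud, \emph{Dynamique de certaines applications
contractantes, lin\'eaires par morceaux, sur $[0,1)$}, C. R. Acad. Sci. Paris
S\'er. I Math. \textbf{317} (1993), 575--578.

\bibitem[BC]{BC} Y. Bugeaud and J.-P. Conze, \emph{Calcul de la dynamique de
transformations lin\'eaires contractantes mod 1 et arbre de Farey}, Acta Arith.
\textbf{88} (1999), 201--218.

\bibitem[Bz]{Bz} J. Buzzi, \emph{Subshifts of quasi-finite type}, Invent. Math.
\textbf{159} (2005), 369--406.

\bibitem[Ca]{Ca} J. Cassaigne, \emph{Complexit\'e et facteurs sp\'eciaux}, Bull.
Belg. Math. Soc. Simon Stevin \textbf{4} (1997), 67--88.

\bibitem[CB]{CB} E. Catsigeras and R. Budelli, \emph{Topological dynamics of
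generic piecewise continuous contractive maps in $n$ dimensions},
arXiv:1003.2674.

\bibitem[CGMU]{CGMU} E. Catsigeras, P. Guiraud, A. Meyroneinc and E. Ugalde,
\emph{On the asymptotic properties of piecewise contracting maps}, Dyn. Syst.
\textbf{31} (2016), 107--135.

\bibitem[G]{G} J. P. Gaiv\~ao, \emph{Hausdorff dimension of the exceptional set
of interval piecewise affine contractions}, arXiv:2211.14140.

\bibitem[GP1]{GP1} J. P. Gaiv\~ao and B. Pires, \emph{Multi-dimensional piecewise
contractions are asymptotically periodic}, Ergodic Theory Dynam. Systems
\textbf{46} (2026), 983--1008; arXiv:2405.08444.

\bibitem[GP2]{GP2} J. P. Gaiv\~ao and B. Pires, \emph{Multidimensional contracted
rotations}, arXiv:2509.17639.

\bibitem[GR]{GR} B. Green and I. Z. Ruzsa, \emph{On the arithmetic Kakeya
conjecture of Katz and Tao}, Period. Math. Hungar. \textbf{78} (2019), 135--151.

\bibitem[HSY]{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, \emph{Prevalence: a
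translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull.
Amer. Math. Soc. \textbf{27} (1992), 217--238.

\bibitem[JL]{JL} S. Jain and C. Liverani, \emph{Piecewise contractions}, Ergodic
Theory Dynam. Systems \textbf{45} (2025), 1503--1540; arXiv:2404.02371.

\bibitem[KR]{KR} B. Kruglikov and M. Rypdal, \emph{A piecewise affine contracting
map with positive entropy}, Discrete Contin. Dyn. Syst. \textbf{16} (2006),
393--394.

\bibitem[LN]{LN} M. Laurent and A. Nogueira, \emph{Rotation number of contracted
rotations}, J. Mod. Dyn. \textbf{12} (2018), 175--191.

\bibitem[Lo]{Lo} M. Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge
University Press, 2002.

\bibitem[Ma]{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean
Spaces}, Cambridge University Press, 1995.

\bibitem[Mi]{Mi} J. S. Miller, \emph{Two notes on subshifts}, Proc. Amer. Math.
Soc. \textbf{140} (2012), 1617--1622.

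\bibitem[NPR]{NPR} A. Nogueira, B. Pires and R. A. Rosales, \emph{Topological
dynamics of piecewise $\lambda$-affine maps}, Ergodic Theory Dynam. Systems
\textbf{38} (2018), 1876--1893.

\bibitem[Z]{Z} K. Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math.
Phys. \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
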